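\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{{\rm div}}

\begin{document}
\title[Jordan blocks for a fixed type of resolution]
{Jordan blocks of the maximal size\\ for a fixed type of resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dimca and Saito showed, by a pair of surface singularities, that the number
of Jordan blocks of the maximal size of the Milnor monodromy is not a
combinatorial invariant of an embedded resolution. We prove that in every
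dimension $n\ge2$, and for every root of unity $\la\ne1$, this number takes
all values from $0$ to any given bound on isolated hypersurface singularities
whose resolutions have the same dual complex, multiplicities and
discrepancies, and deformation equivalent strata. These singularities have no
block of size $n$ for the eigenvalue $1$, so the supplement to the monodromy
theorem stated by van Doorn and Steenbrink fails for all $n\ge2$. For
surfaces we give an explicit example with a block of size $3$ whose link is a
rational homology sphere, and we prove a restriction on the eigenvalues of
such blocks.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $g:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with an isolated critical
point. By the monodromy theorem, the Jordan blocks of the monodromy on the
$n$-th cohomology of the Milnor fiber have size at most $n+1$, and at most
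$n$ for the eigenvalue $1$. For a root of unity $\la$, we write $\nu_{g,\la}$
for the number of blocks with eigenvalue $\la$ which attain this bound. It
depends only on $g$ and the order of $\la$, since the monodromy is defined
over $\Z$.

By an embedded resolution of $g$ we mean a projective morphism $\pi$ from a
complex manifold to a small ball, which is an isomorphism outside the origin,
and such that $Y:=(g\circ\pi)^{-1}(0)$ is a divisor with simple normal
crossings. Let $Y_i$ be the components of $Y$, including the proper transform
of $g^{-1}(0)$, and put $Y_I:=\bigcap_{i\in I}Y_i$. Let $m_i$ and $k_i$ be
the orders along $Y_i$ of $g\circ\pi$ and of the Jacobian of $\pi$.

Dimca and Saito [DS] expressed $\nu_{g,\la}$ in terms of the $Y_I$ and of
certain local systems on them. Their formula is combinatorial if $n=1$ or
$\la=1$. They also proved that there is no combinatorial formula in general
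([DS], Theorem~1). Their proof gives two germs with $n=2$ for which
$\nu_{g,\la}$ equals $2$ and $3$, where $\la$ has order $3$, and the data
compared are the intersection lattices of the strata relevant to this $\la$.

We compare much finer data. We say that $g$ and $g'$ have {\it the same
resolution type} if they have embedded resolutions, with components $Y_i$ and
$Y'_i$ indexed by the same set, such that the following hold.
\sk\nin
(a) We have $m_i=m'_i$ and $k_i=k'_i$ for all $i$.
\sk\nin
(b) For each $I$, the varieties $Y_I$, $Y'_I$ are both empty, or both
nonempty and connected.
\sk\nin
(c) If $Y_I$, $Y'_I$ lie over the origin, they are fibers of one smooth
projective family over a connected base. For every $i$, the restrictions
$\OO(Y_i)|_{Y_I}$ and $\OO(Y'_i)|_{Y'_I}$ come from one line bundle on this
family.
\sk\nin
Corresponding strata are then diffeomorphic, with equal Hodge numbers and
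intersection numbers. The two germs have the same Milnor number and
characteristic polynomial [AC], and the same topological zeta function [DL].
If $n=2$, their links have the same plumbing graph and are diffeomorphic.
\ms\nin
{\bf Question~1.} Does the resolution type decide whether $\nu_{g,\la}$
vanishes? Does it determine $\nu_{g,\la}$ up to an error depending only on
$n$ and $\la$?
\ms
Both answers are negative in all cases other than $n=1$ and $\la=1$.
\ms\nin
{\bf Theorem~1.} {\it Let $n\ge2$, $m\ge2$ and $N\ge1$. There are polynomials
$g_0,\dots,g_N$ in $n+1$ variables with isolated singularities at the origin,
all of the same resolution type, such that for $k\in[0,N]$}
$$\nu_{g_k,\la}=\begin{cases}k&\text{if }\,\la^m=1,\ \la\ne1,\\
0&\text{otherwise.}\end{cases}$$

This is a special case of the next result, which allows different eigenvalues
to behave differently.
\ms\nin
{\bf Theorem~2.} {\it Let $n\ge2$, and let $a_1,\dots,a_N$ be positive
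integers. To each sequence $b=(b_1,\dots,b_N)$, where $b_k$ is a positive
divisor of $a_k$, one can attach a polynomial $g_b$ in $n+1$ variables with
an isolated singularity at the origin, so that all the $g_b$ have the same
resolution type, and for every root of unity $\la$}
$$\nu_{g_b,\la}=\#\bigl\{k\ \big|\ \la^{a_k}=1,\ \la^{b_k}\ne1\bigr\}.
\leqno(0.1)$$

If $a_k=p^e$ with $p$ prime and $b_k=p^{e-1}$, then the index $k$ is counted
exactly for the $\la$ of order $p^e$. If $b_k=a_k$, it is never counted. So,
given finitely many prime powers and a bound, the numbers $\nu_{g,\la}$ for
these orders can be prescribed independently up to that bound within a single
resolution type, all other $\nu_{g,\la}$ being zero.

Formula (0.1) also gives $\nu_{g_b,1}=0$. The supplement to the monodromy
theorem of van Doorn and Steenbrink [vDS] asserts that a block of size $n+1$
is always accompanied by a block of size $n$ for the eigenvalue $1$. For
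$n=1$ this is L\^e's theorem that an irreducible plane curve germ has
monodromy of finite order [Le]. Theorem~1 shows that the assertion is false
for every $n\ge2$. Since this contradicts a published statement, we include
an example which can be checked by hand, and in which $1$ is not an
eigenvalue at all.
\ms\nin
{\bf Theorem~3.} {\it The polynomial
$$g=x\,(y^2-x^2-xz^2)^2+z\,(y^5+z^{10})$$
has an isolated singularity at $0\in\C^3$ whose link is a rational homology
sphere, and its monodromy has a Jordan block of size $3$ with eigenvalue
$-1$.}
\ms
One may now ask whether the $\nu_{g,\la}$ can be prescribed independently for
all orders, and not only for prime powers. For surfaces this is impossible,
even if the resolution type is allowed to vary.
\ms\nin
{\bf Theorem~4.} {\it Assume $n=2$, $\la\ne1$ and $\nu_{g,\la}\ne0$. Then
$\nu_{g,\la'}\ne0$ for some power $\la'\ne1$ of $\la$ whose order has at most
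two distinct prime factors.}
\ms
We do not know the exact set of functions $\la\mapsto\nu_{g,\la}$ which
occur, nor whether there are examples with rational homology sphere links and
blocks of size $n+1$ for $n\ge3$.

The proofs rest on the formula of [DS], and the idea of making its local
systems nontrivial by torsion points of an elliptic curve is taken from [DS],
4.2--4.3. Curves having maximal contact with a smooth cubic were studied by
Shimada [Sh], and the associated splitting of coverings and torsion classes
were used to distinguish plane curves by Shirane [Shr] and in [ABST].
Earlier, Artal [Ar] found surface singularities with the same link and
characteristic polynomial which differ in their blocks of size $2$. Our
method is to choose first a modification of $\C^{n+1}$ whose deepest strata
are elliptic curves, and then to prescribe the function on each of these
curves separately, using Serre vanishing.

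Section~1 restates the formula of [DS] as a signed count of strata. Section~2
evaluates it for functions having maximal contact with the one-dimensional
strata of a modification. Such functions are constructed in Section~3, which
gives Theorems~1 and 2. Theorem~4 is proved in Section~4, and Theorem~3 in
Section~5.

\bs\bs
\centerline{\bf 1. Split strata}
\bs\nin
This section contains what we need from [DS]. We assume $n\ge2$, fix an
embedded resolution $\pi$ of $g$, and set $f:=g\circ\pi$.
\ms\nin
{\bf 1.1.~Definition.} A {\it stratum} is a connected component of some $Y_I$
with $I\ne\emptyset$. All strata are compact except the proper transform of
$g^{-1}(0)$. Let $\la$ have order $d$. A stratum $Z$ is called
{\it $\la$-split} if $f$ has a holomorphic $d$-th root on a neighborhood of
$Z$.

Every stratum is $1$-split. If $Z$ is $\la$-split, then $d$ divides $m_i$
whenever $Y_i$ meets $Z$. In particular, a stratum meeting the proper
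transform is $\la$-split only for $\la=1$.
\ms\nin
{\bf 1.2.~Lemma.} {\it Let $Z$ be a compact stratum, and assume
$\dv\,f=d\,\Gamma$ near $Z$ for an integral divisor $\Gamma$. Then $Z$ is
$\la$-split if and only if $\OO(-\Gamma)|_Z$ is trivial. This is the case if
$Z$ is simply connected.}
\ms\nin
{\it Proof.} Near $Z$, view $f$ as a nowhere vanishing section of
$\OO(-d\,\Gamma)$. Its $d$-th roots in the line bundle $\OO(-\Gamma)$ form an
unramified covering of degree $d$. The stratum is $\la$-split if and only if
this covering has a section near $Z$, or equivalently over $Z$. Such a
section exists if $Z$ is simply connected, and it trivializes
$\OO(-\Gamma)|_Z$. Conversely, let $s$ be a trivializing section. As $Z$ is
compact and connected, $s^d$ is a constant multiple of the restriction of the
section $f$. A constant multiple of $s$ is then a section of the covering.
\qed
\ms\nin
{\bf 1.3.~The formula of Dimca and Saito.} By [DS], Theorems~2 and 3, there
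is a complex $B_\la^\bullet$ in degrees $0,\dots,n$ such that
$$\nu_{g,\la}=\dim H^nB_\la^\bullet
=(-1)^n\bigl(\chi(B_\la^\bullet)-\delta_{\la,1}\bigr).\leqno(1.3.1)$$
The space $B^j_\la$ has a basis indexed by the $\la$-split strata of
dimension $n-j$, and the matrix coefficient of the differential from $Z$ to
$Z'$ is zero unless $Z'\subset Z$.

In [DS] the basis is indexed by the strata which meet only components with
$\la^{m_i}=1$, and on which a certain local system of rank one is trivial. By
[DS], Proposition~3.3, this local system is attached to a faithful character
of the group of the covering in (1.2), so the two descriptions agree. Note
also that [DS] works on a compactification with a single singular point. This
changes only the proper transform, which remains connected because $n\ge2$.

The contribution of the proper transform to $\chi(B_\la^\bullet)$ is
$\delta_{\la,1}$. Hence, for every $\la$,
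$$\nu_{g,\la}=\sum_{Z\ \text{compact, $\la$-split}}(-1)^{\dim Z}.
\leqno(1.3.2)$$
The first equality of (1.3.1) shows moreover that $\nu_{g,\la}\ge1$ if some
$\la$-split stratum of dimension $0$ lies on no $\la$-split stratum of
dimension $1$.

\bs\bs
\centerline{\bf 2. Maximal contact with one-dimensional strata}
\bs\nin
Here we introduce a class of functions for which $\nu_{g,\la}$ is governed by
torsion line bundles on curves, while the resolution type is independent of
these bundles.
\ms\nin
{\bf 2.1.~Adapted functions.} Let $n\ge2$, and let $\pi:X\to\C^{n+1}$ be a
composition of blow-ups with smooth centers lying over the origin. Assume
that the exceptional divisor $E=\sum E_i$ has simple normal crossings, and
that
$$\text{every nonempty $E_I$ is connected and has positive dimension.}
\leqno(2.1.1)$$
Let $\Cc$ be the set of the $E_I$ of dimension $1$. By (2.1.1), a curve
$C\in\Cc$ meets only the $n$ components which contain it. In particular these
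curves are pairwise disjoint.

Fix $D=\sum m_iE_i$ with all $m_i\ge2$ and $\OO_X(-D)$ ample. For $C\in\Cc$,
set
$$m_C:=\gcd\{m_i\mid E_i\supset C\},\qquad
M_C:=\OO_X\Bigl(-\sum_{E_i\supset C}\frac{m_i}{m_C}E_i\Bigr)\Big|_C.$$
Then $M_C^{\otimes m_C}=\OO_X(-D)|_C$. Put $\kappa_C:=\deg M_C>0$ and
$r_C:=m_C\kappa_C$.

A polynomial $g$ is called {\it adapted} to $(X,D)$ if $\dv(g\circ\pi)=D+S$,
where $S$ is a smooth reduced divisor with the following properties.
\sk\nin
(i) Outside the curves in $\Cc$, it is transversal to all the $E_I$.
\sk\nin
(ii) It meets each $C\in\Cc$ at a single point $P_C$. At this point there are
analytic coordinates $(y_1,\dots,y_n,u)$ such that
$$E=\{y_1\cdots y_n=0\},\qquad S=\{y_1+\dots+y_n+u^{r_C}=0\}.$$
\nin
Such a $g$ has an isolated singularity at the origin. Regarded as a section
of $\OO_X(-D)$, it has divisor $r_CP_C$ on $C$. Therefore the order $o_C$ of
$$L_C:=M_C\otimes\OO_C(-\kappa_CP_C)\in{\rm Pic}^0(C)$$
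is finite and divides $m_C$.
\ms\nin
{\bf 2.2.~Local resolution.} Let $r\ge1$, and consider a function which is,
up to a unit,
$$y_1^{m_1}\cdots y_n^{m_n}\,(y_1+\dots+y_n+u^r).\leqno(2.2.1)$$
Let $H_0$ be the divisor of the last factor, and $H_i:=\{y_i=0\}$ for
$i\ge1$. We keep these names for the proper transforms, and write
$H_U:=\bigcap_{i\in U}H_i$ for $U\subset\{0,\dots,n\}$. Put
$M:=m_1+\dots+m_n$.

Blow up $r$ times, each time at the point of the proper transform of the
$u$-axis lying over the origin. Let $F_1,\dots,F_r$ be the exceptional
divisors. After $j$ steps, in the chart given by substituting $u^jy_i$ for
$y_i$, the function becomes
$$u^{j(M+1)}\,y_1^{m_1}\cdots y_n^{m_n}\,(y_1+\dots+y_n+u^{r-j}).
\leqno(2.2.2)$$
So $F_j$ has multiplicity $j(M+1)$. When it is created, $F_j$ is a projective
space with coordinates $(y_1:\dots:y_n:u)$. The divisors $H_1,\dots,H_n$ cut
out the hyperplanes $y_i=0$ on it, and $F_{j-1}$ cuts out $u=0$ if $j\ge2$.
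The divisor $H_0$ cuts out $\sum y_i=0$ if $j<r$, and $\sum y_i+u=0$ if
$j=r$. For $j<r$ these hyperplanes have normal crossings outside
$(0:\dots:0:1)$, which is the next center. For $j=r$ they are in general
position.

Consequently the final total transform has simple normal crossings, and the
nonempty intersections lying over the origin are
$$\aligned&F_j\cap H_U,\quad F_j\cap F_{j+1}\cap H_U&&(j<r,\ |U|\le n-1),\\
&F_r\cap H_U&&(|U|\le n).\endaligned\leqno(2.2.3)$$
All of them are connected. The proper transform of the $u$-axis meets $F_r$
transversally, and is disjoint from $H_0$ and from the other $F_j$.

For an adapted $g$, we apply this at each $P_C$ with $r=r_C$. We get
$\sigma:\wt X\to X$ such that $\pi\circ\sigma$ is an embedded resolution of
$g$. Proper transforms under $\sigma$ are marked with a tilde.
\ms\nin
{\bf 2.3.~Proposition.} {\it If $g$ is adapted to $(X,D)$, then for every
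root of unity $\la$}
$$\nu_{g,\la}=\#\bigl\{C\in\Cc\ \big|\ \la^{m_C}=1,\
\la^{m_C/o_C}\ne1\bigr\}.$$
\nin
{\it Proof.} Let $d$ be the order of $\la$. If $\dim E_I\ge2$, then
$S\cap E_I$ is a smooth ample divisor on $E_I$, and hence is nonempty and
connected. So the compact strata on $\wt X$ are the $\wt E_I$ and
$\wt S\cap\wt E_I$ with $\dim E_I\ge2$, the curves $\wt C$ with $C\in\Cc$,
and the strata (2.2.3) over each $P_C$. We cancel most of them in pairs in
(1.3.2). In each pair the dimensions differ by one.

First, $\wt E_I$ and $\wt S\cap\wt E_I$ cancel if $\dim E_I\ge2$. Indeed,
both meet $\wt S$, so each is $\la$-split exactly when $\la=1$.

Next, $F_j\cap H_U$ and $F_j\cap F_{j+1}\cap H_U$ cancel for $j<r$. If
$0\in U$ or $|U|\le n-2$, both meet $\wt S$. In the remaining case the first
is a smooth rational curve, and the second is a point on it. If the curve is
$\la$-split, so is the point. If the point is $\la$-split, then $d$ divides
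$m_i$ for $i\in U$, and also $j(M+1)$ and $(j+1)(M+1)$. Hence it divides the
multiplicity of every $F_l$. The curve meets no $H_i$ with $i\notin U$, so it
is $\la$-split by Lemma~(1.2).

Finally, $F_r\cap H_U$ and $F_r\cap H_{U\cup\{0\}}$ cancel for every proper
subset $U$ of $\{1,\dots,n\}$, since both meet $\wt S$.

There remain, for each $C\in\Cc$, the curve $\wt C$ and the point
$\wt C\cap F_r$. As $m_C$ divides $r=r_C$, the point is $\la$-split if and
only if $d\mid m_C$. This condition is also necessary for $\wt C$ to be
$\la$-split, so assume it holds. Near $\wt C$, the divisor of
$g\circ\pi\circ\sigma$ is $\sigma^*D+r_CF_r$ by (2.2.2). Writing it as
$d\,\Gamma$, we get
$$\OO(-\Gamma)|_{\wt C}\cong L_C^{\otimes m_C/d}.$$
By Lemma~(1.2), $\wt C$ is $\la$-split if and only if $o_C$ divides $m_C/d$,
that is, $\la^{m_C/o_C}=1$. The point has sign $+1$ in (1.3.2) and the curve
has sign $-1$, which gives the formula. \qed
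\ms\nin
{\bf 2.4.~Proposition.} {\it All polynomials adapted to a given $(X,D)$ have
the same resolution type.}
\ms\nin
{\it Proof.} We use the resolutions of (2.2). Their components are $\wt S$,
the $\wt E_i$, and the divisors $F_{C,j}$ over $P_C$ for $j\in[1,r_C]$. The
local model at $P_C$ depends only on $(X,D)$ and $C$. Together with the list
of strata in the preceding proof, this gives conditions (a) and (b), and also
(c) for the strata lying over the points $P_C$.

Any other compact stratum is the proper transform $\wt T$ of a smooth
connected projective variety $T$ of positive dimension, where $T=E_I$ or
$T=S\cap E_I$. As $g$ varies, $T$ remains a fiber of one smooth projective
family $\{T_t\}_{t\in\Lambda}$ of subvarieties of $X$ with $\Lambda$
irreducible. Here $\Lambda$ is a point in the first case, and is the space of
smooth divisors in the complete linear system of $\OO_X(-D)|_{E_I}$ in the
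second. If $C\not\subset E_I$, then $T$ is disjoint from $C$. If
$C\subset E_I$, then $T$ contains the scheme
$$S\cap C\cong{\rm Spec}\,\C[u]/(u^{r_C}),$$
and $\wt T$ is obtained from $T$ by blowing up successively the $r_C$
infinitely near points of each of these schemes.

Let $\Lambda'$ parametrize a point $t\in\Lambda$ together with closed
embeddings of ${\rm Spec}\,\C[u]/(u^{r_C})$ into $T_t$, one for each
$C\subset E_I$, with distinct supports. It is an open subset of a fiber
product over $\Lambda$ of relative jet schemes. This product is smooth over
$\Lambda$ with irreducible fibers, so $\Lambda'$ is irreducible. The
successive blow-ups can be made in the family over $\Lambda'$: the support of
an embedded jet is a section, and after blowing it up the jet lifts
canonically to an embedded jet whose length is smaller by one. We obtain a
smooth projective family over $\Lambda'$ which has $\wt T$ as a fiber for
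every adapted $g$.

Let $G_{C,j}$ be the total transform on $\wt X$ of the $j$-th exceptional
divisor over $P_C$, and put $G_{C,r_C+1}:=0$. We have linear equivalences
$$\gathered F_{C,j}\sim G_{C,j}-G_{C,j+1},\qquad
\wt S\sim-\sigma^*D-\sum_{C,j}G_{C,j},\\
\wt E_i\sim\sigma^*E_i-\sum_{C\subset E_i}\sum_jG_{C,j}.\endgathered$$
Line bundles coming from $X$ extend to our family. So does
$\OO(G_{C,j})|_{\wt T}$, since it is given by the corresponding exceptional
divisor of the family if $C\subset E_I$, and is trivial otherwise. This
proves (c). \qed

\bs\bs
\centerline{\bf 3. Construction of adapted functions}
\bs\nin
We now fix $n\ge2$ and $a_1,\dots,a_N$, and choose in turn $X$, $D$ and the
polynomials $g_b$. Only the last choice involves $b$.
\ms\nin
{\bf 3.1.~Lemma.} {\it There is $X$ as in $(2.1)$ such that all curves in
$\Cc$ have genus one, and $\Cc$ contains curves $C_k=E_{I_k}$
$(k\in[1,N])$ with $I_1,\dots,I_N$ pairwise disjoint.}
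\ms\nin
{\it Proof.} Blow up the origin, and choose in the exceptional divisor $E_0$
a flag
$$\PP^n=Z_0\supset Z_1\supset\dots\supset Z_{n-2}=\PP^2\supset Z_{n-1},$$
where $Z_j$ is a linear subspace of codimension $j$ for $j\le n-2$, and
$Z_{n-1}$ is a smooth cubic. Suppose that, for some $j<n-1$, the exceptional
components are $E_0,\dots,E_j$ and their intersection is identified with
$Z_j$. Blow up the smooth divisor $Z_{j+1}$ of this intersection. The proper
transform of $Z_j$ is isomorphic to $Z_j$, and meets the new component along
$Z_{j+1}$. By induction we arrive at $n$ components whose intersection is the
cubic.

Now blow up a curve $E_I\in\Cc$. The new component is a $\PP^{n-1}$-bundle
over it, on which the $E_i$ with $i\in I$ cut out the coordinate hyperplanes.
So $E_I$ is replaced in $\Cc$ by $n$ curves isomorphic to it, whose index
sets arise from $I$ by exchanging one element for the new index. The other
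curves are unaffected, and no $n+1$ components meet. Repeating this, we get
at least $N$ curves. Starting from any one of them, $n$ further blow-ups of
this kind exchange all its indices for new ones. Doing so for $N$ different
curves yields $C_1,\dots,C_N$.

Each center is connected, and is contained in every component which it meets.
Hence simple normal crossings and the connectedness of the $E_I$ are
preserved at each step. \qed
\ms\nin
{\bf 3.2.~Choice of the multiplicities.} Since $\pi$ is a composition of
blow-ups, there is $A=\sum c_iE_i$ with positive integers $c_i$ such that
$-A$ is $\pi$-ample. Relative ampleness is an open condition on the
coefficients, so we may take the $c_i$ pairwise distinct. Put
$a:=a_1\cdots a_N$ and
$$D:=ea\,A+\sum_{k=1}^Na_k\sum_{i\in I_k}E_i,$$
where $e$ is a large positive integer divisible by all the $c_i-c_j$
$(i\ne j)$.

For $i\in I_k$ we have $m_i=a_k(1+e'c_i)$ with $e':=ea/a_k$. Let $i,j\in I_k$
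be distinct. A prime dividing $1+e'c_i$ and $1+e'c_j$ would divide
$e'(c_i-c_j)$, and hence $e'$, which is absurd. As $|I_k|=n\ge2$, this gives
$$m_{C_k}=a_k.\leqno(3.2.1)$$

Let $\I$ be the ideal sheaf of the union of the curves in $\Cc$. The variety
$X$ is projective over the affine space $\C^{n+1}$. So, by Serre's theorems,
we can take $e$ so large that $\OO_X(-D)$ is ample and
$$H^1\bigl(X,\I(-D)\bigr)=0,\qquad\text{$\I(-D)$ is globally generated.}
\leqno(3.2.2)$$
\ms\nin
{\bf 3.3.~Proposition.} {\it Let $(X,D)$ be as above, and choose a positive
divisor $o_C$ of $m_C$ for each $C\in\Cc$. Then there is a polynomial adapted
to $(X,D)$ for which $L_C$ has order $o_C$ for all $C$.}
\ms\nin
{\it Proof.} Since $C$ has genus one, there is $L\in{\rm Pic}^0(C)$ of order
$o_C$, and the map $P\mapsto\OO_C(\kappa_CP)$ from $C$ to
${\rm Pic}^{\kappa_C}(C)$ is surjective. Choose $P_C$ with
$M_C\cong L\otimes\OO_C(\kappa_CP_C)$. Then
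$\OO_X(-D)|_C\cong\OO_C(r_CP_C)$ has a section $s_C$ with divisor $r_CP_C$.
The curves are disjoint, so by (3.2.2) the $s_C$ extend to a global section
$s$ of $\OO_X(-D)$.

Let $V$ be a finite-dimensional space of sections generating $\I(-D)$, and
let $v\in V$ be general. Then $s+v$ is a regular function on $X$, and hence
is the pull-back of a polynomial $g$. Let $S$ be its zero divisor as a
section of $\OO_X(-D)$. Outside the curves, $V$ generates $\OO_X(-D)$. So $S$
is smooth there and transversal to all the $E_I$, by Bertini's theorem.

On $C$ the section equals $s_C$, and vanishes only at $P_C$. Take coordinates
$(y_1,\dots,y_n,u)$ at $P_C$ with $E=\{y_1\cdots y_n=0\}$. A local equation
of $S$ has the form
$$\alpha(u)\,u^{r_C}+\beta_1y_1+\dots+\beta_ny_n,\qquad\alpha(0)\ne0.$$
As $V$ maps onto the fiber of $\I(-D)$ at $P_C$, and $v$ is general, we have
$\beta_i(P_C)\ne0$ for all $i$. The functions $\beta_iy_i$ and
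$u\,\alpha(u)^{1/r_C}$ are then coordinates as required in (2.1)(ii). So $g$
is adapted, and $L_C\cong L$. \qed
\ms\nin
{\bf 3.4.~Proof of Theorems~1 and 2.} Given $b$, apply Proposition~(3.3) with
$o_{C_k}=a_k/b_k$, which is allowed by (3.2.1), and with $o_C=1$ for the
other curves. Let $g_b$ be the resulting polynomial. The $g_b$ have the same
resolution type by Proposition~(2.4). In Proposition~(2.3), a curve with
$o_C=1$ is never counted, and $C_k$ is counted exactly when $\la^{a_k}=1$ and
$\la^{b_k}\ne1$. This proves Theorem~2.

For Theorem~1, take $a_1=\dots=a_N=m$, and let $g_k$ be the polynomial $g_b$
with $b_1=\dots=b_k=1$ and $b_{k+1}=\dots=b_N=m$. \qed

\bs\bs
\centerline{\bf 4. A restriction in the surface case}
\bs\nin
Theorem~4 is obtained by applying Smith theory to the dual complex of a
cyclic covering. All actions in this section are cellular actions on finite
complexes, such that a cell mapped to itself is fixed pointwise. The
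Lefschetz number of a group element is then the Euler characteristic of its
fixed subcomplex. We begin with a standard consequence of the localization
theorem for Tate cohomology, see [Br], Chapter~VII.
\ms\nin
{\bf 4.1.~Lemma.} {\it Let a group $P$ of prime order $p$ act on $K$. Assume
that the reduced integral homology of $K$ is a free abelian group $H$
concentrated in one degree $l$, and that $H^P=0$. Then
$\wt H_j(K^P,\F_p)=0$ for $j\equiv l\pmod2$.}
\ms\nin
{\it Proof.} The norm element of $P$ annihilates $H$. So $H$ is a projective
module over $\Z[\zeta_p]$, say of rank $\rho$, and $H/pH$ is a sum of $\rho$
copies of $\F_p[t]/(t-1)^{p-1}$. Its Tate cohomology thus has dimension
$\rho$ in each degree. The chain complexes of $K$ and $K^P$ differ by a
bounded complex of free modules, and so have the same Tate hypercohomology.
Hence
$$\sum_j\dim\wt H_j(K^P,\F_p)=\rho.$$
A generator of $P$ has trace $-\rho$ on $H$, so the reduced Euler
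characteristic of $K^P$ is $(-1)^{l+1}\rho$. The two equalities together give
the assertion. \qed
\ms\nin
{\bf 4.2.~Proof of Theorem~4.} Among the powers $\la'\ne1$ of $\la$ with
$\nu_{g,\la'}\ne0$, choose one of minimal order $d$. Let $\pi:X\to B$ be an
embedded resolution of $g$, with exceptional divisor $E=\sum E_i$. Let
$\tau:X'\to X$ be the normalization of the covering $z^d=g\circ\pi$, with
cyclic Galois group $G$ of order $d$. Let $K$ be the complex having one cell
of dimension $|I|-1$ for each connected component of each $\tau^{-1}(E_I)$,
with faces given by inclusion. It has dimension at most $2$, and $K/G$ is the
dual complex of $E$.

The normal space $X'$ is a modification of the isolated hypersurface
singularity $\{z^d=g\}\subset\C^4$, whose link is simply connected [Mi]. By
normality, the fundamental group of the link maps onto that of a regular
neighborhood of $\tau^{-1}(E)$. So $\tau^{-1}(E)$ is connected and simply
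connected. By the Mayer--Vietoris spectral sequence, $K$ is connected, and
$H^1(K)$ injects into $H^1(\tau^{-1}(E))$ for any coefficients. Therefore the
reduced integral homology of $K$ is a free group $H$ concentrated in
degree~$2$.

The group $G$ permutes transitively the components over a stratum $Z$ of $E$.
Let $\eta$ be a root of unity whose order $d'$ divides $d$. A character of
order $d'$ occurs in this permutation representation if and only if the
intermediate covering of degree $d'$ has $d'$ components over $Z$, that is,
if and only if $Z$ is $\eta$-split. By (1.3.2), such a character has
multiplicity $\nu_{g,\eta}$ in $H\otimes\C$ if $d'>1$. The trivial character
does not occur, since the dual complex of a resolution of a smooth point is
contractible (see [Pa]). By the choice of $d$, the rank $h$ of $H$ is
positive, and only faithful characters occur. Thus an element of squarefree
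order $e$ has trace $\mu(e)h/\varphi(e)$, where $\mu$ and $\varphi$ are the
functions of M\"obius and Euler. Writing $K_e$ for the subcomplex fixed by
the subgroup of order $e$, we get
$$\chi(K_e)=1+\mu(e)\,h/\varphi(e)\qquad(e\mid d,\ e\text{ squarefree}).
\leqno(4.2.1)$$
Moreover $G$ fixes a vertex of $K$, because an $E_i$ meeting the proper
transform is not $\eta$-split for any $\eta\ne1$.

Suppose that three distinct primes $p,q,r$ divide $d$. By Lemma~(4.1), $K_p$
is connected and $H_2(K_p,\F_p)=0$. For a prime $\ell\ne p$, the group
$H_2(K_p,\F_\ell)$ is contained in the invariants of $H/\ell H$ under the
subgroup of order $p$. These vanish, since the norm element annihilates $H$.
So $H_2(K_p,\F_\ell)=0$ for all primes $\ell$, and the reduced integral
homology of $K_p$ is a free group $H'$ concentrated in degree~$1$.

By (4.2.1), the rank of $H'$ is $h'=h/(p-1)$, and each element of order $q$
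has trace $-h'/(q-1)$ on it. Hence the subgroup of order $q$ has no nonzero
invariants in $H'$, and Lemma~(4.1) gives $H_1(K_{pq},\F_q)=0$. Also
$H_2(K_{pq},\Q)\subset H_2(K_p,\Q)=0$. So the components of $K_{pq}$ are
rationally acyclic. The Lefschetz number on $K_{pq}$ of an element of order
$r$ is then the number of components which it preserves. This is at least
$1$, because $G$ fixes a vertex. But it equals
$$\chi(K_{pqr})=1-h/\varphi(pqr)<1,$$
a contradiction. \qed

\bs\bs
\centerline{\bf 5. An example}
\bs\nin
The proof of Theorem~3 uses only (1.3) and the local calculation (2.2). The
elliptic curve is replaced here by a conic in a weighted projective plane.
\ms\nin
{\bf 5.1.~Proof of Theorem~3.} Write
$$g=xh^2+k,\qquad h:=y^2-x^2-xz^2,\qquad k:=z(y^5+z^{10}).$$
For the weights $(2,2,1)$, the polynomials $xh^2$ and $k$ are homogeneous of
degrees $10$ and $11$. The corresponding weighted blow-up of $\C^3$ is
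$W=T/\C^*$, where $T:=(\C^3\setminus\{0\})\times\C$ has coordinates
$(x,y,z,w)$ with weights $(2,2,1,-1)$, and the map to $\C^3$ is
$(w^2x,w^2y,wz)$. The pull-back of $g$ to $T$ is $w^{10}(xh^2+wk)$. Put
$$\Sigma:=\{xh^2+wk=0\}\subset T.$$

{\it The link.} At a singular point of $\Sigma$ with $w=0$ we have $h=k=0$.
Then $x\ne0$, since otherwise $y=z=0$. Moreover $dh$ and $dk$ are independent
there. Indeed, if $z=0$, then $y=\pm x\ne0$, $dk=y^5dz$ and
$dh=2y\,dy-2x\,dx$. Otherwise we may assume $z=1$. Then $y^5=-1$, and the
Jacobian of $(h,k)$ with respect to $(x,y)$ is $-5y^4(2x+1)$, which is
nonzero because $(2x+1)^2=4y^2+1$.

So along $w=0$ the hypersurface $\Sigma$ is locally smooth, or the product of
a line with an $A_1$ surface singularity, with singular locus in $\{w=0\}$.
It follows that $g$ has an isolated singularity, and that the proper
transform $\Sigma/\C^*$ has only quotient singularities near its exceptional
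curve. This curve is $\{xh=0\}\subset\PP(2,2,1)$. Under the isomorphism
$\PP(2,2,1)\cong\PP^2$ given by $(x:y:z^2)$, it is the union of a smooth
conic and one of its tangent lines, so its first Betti number is zero.

The fibers of a resolution of $\Sigma/\C^*$ are connected with first Betti
number zero, as quotient singularities are rational. Hence the exceptional
divisor of a good resolution of $g^{-1}(0)$ is a tree of rational curves, and
the link is a rational homology sphere [Mu]. Equivalently, $1$ is not an
eigenvalue of the monodromy [Mi].

{\it The Jordan block.} On the smooth chart $z=1$ of $W$, with coordinates
$(x,y,w)$, the function is
$$w^{10}\bigl(xh^2+w(1+y^5)\bigr),\qquad h=y^2-x^2-x.$$
Blow up the conic $\{h=w=0\}$ in $W$, and then the intersection of the two
exceptional divisors. In the chart $w=h^2w'$ we obtain
$$h^{22}\,w'^{\,10}\bigl(x+w'(1+y^5)\bigr).\leqno(5.1.1)$$
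Let $C:=\{h=w'=0\}$. At its point $x=y=0$, the functions $h,w',y$ are local
coordinates, and the product of the last factor of (5.1.1) with the unit
$1+x$ is
$$-h+w'(1+y^5)(1+x)+y^2.$$
We are thus in the situation of (2.2) with $n=r=2$ and $(m_1,m_2)=(22,10)$.
Make the two point blow-ups described there. Then complete the construction
to an embedded resolution, without changing the open set where the space is
smooth and the divisor has simple normal crossings ([Ko], Theorem~10.45).

The point $Q:=H_1\cap H_2\cap F_2$ lies on components of multiplicities $22$,
$10$, $66$, so it is $(-1)$-split. Three one-dimensional strata pass through
it. The strata $H_1\cap F_2$ and $H_2\cap F_2$ meet the proper transform, and
are not $(-1)$-split. The third is birational to $C$. If it were
$(-1)$-split, then $x$ would have a holomorphic square root on a dense
Zariski-open subset of $C$, by (5.1.1). But $t:=y/x$ is a rational parameter
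on $C$ with $x=1/(t^2-1)$, so there is no such root. By the last assertion of
(1.3), we conclude that $\nu_{g,-1}\ge1$. \qed
\ms\nin
{\bf 5.2.~Remark.} The block in Theorem~3 can also be detected by the
topological zeta function. The three components through $Q$ have
$(k_i+1,m_i)$ equal to $(11,22)$, $(5,10)$ and $(33,66)$. The log canonical
threshold of $g$ is $1/2$. Indeed, by inversion of adjunction along $w=0$
(see [Ko]), it suffices to note that $\{h=0\}+\frac12\{x=0\}$ is log
canonical on $\C^3\setminus\{0\}$, where the two surfaces are smooth and
simply tangent along the $z$-axis. So $-1/2$ is a pole of order $3$ of the
local topological zeta function, given by the log canonical threshold.

The first assertion of [MTV], Theorem~2 then yields a block of size $3$ with
eigenvalue $-1$. That theorem also contains an assertion for the eigenvalue
$1$ (the case $j=N>1$ in its notation), which is deduced there from [vDS].
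This assertion fails for our example.

\begin{thebibliography}{ABST}
\bibitem[AC]{AC} N.~A'Campo, La fonction z\^eta d'une monodromie,
Comment.\ Math.\ Helv.\ 50 (1975), 233--248.
\bibitem[Ar]{Ar} E.~Artal Bartolo, Forme de Jordan de la monodromie des
singularit\'es superisol\'ees de surfaces, Mem.\ Amer.\ Math.\ Soc.\ 109
(1994), no.~525.
\bibitem[ABST]{ABST} E.~Artal Bartolo, S.~Bannai, T.~Shirane and H.~Tokunaga,
Torsion divisors of plane curves and Zariski pairs, arXiv:1910.06490.
\bibitem[Br]{Br} K.~S.~Brown, Cohomology of groups, Graduate Texts in
Math.\ 87, Springer, 1982.
\bibitem[DL]{DL} J.~Denef and F.~Loeser, Caract\'eristiques
d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques,
J.\ Amer.\ Math.\ Soc.\ 5 (1992), 705--720.
\bibitem[DS]{DS} A.~Dimca and M.~Saito, Number of Jordan blocks of the
maximal size for local monodromies, Compos.\ Math.\ 150 (2014), 344--368;
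arXiv:1206.3895.
\bibitem[vDS]{vDS} M.~G.~M.~van Doorn and J.~H.~M.~Steenbrink, A supplement
to the monodromy theorem, Abh.\ Math.\ Sem.\ Univ.\ Hamburg 59 (1989),
225--233.
\bibitem[Ko]{Ko} J.~Koll\'ar, Singularities of the minimal model program,
Cambridge Tracts in Math.\ 200, Cambridge Univ.\ Press, 2013.
\bibitem[Le]{Le} L\^e D\~ung Tr\'ang, Sur les n\oe uds alg\'ebriques,
Compositio Math.\ 25 (1972), 281--321.
\bibitem[MTV]{MTV} A.~Melle-Hern\'andez, T.~Torrelli and W.~Veys, On
`maximal' poles of zeta functions, roots of $b$-functions and monodromy
Jordan blocks, J.\ Topol.\ 2 (2009), 517--526; arXiv:0910.1236.
\bibitem[Mi]{Mi} J.~Milnor, Singular points of complex hypersurfaces,
Ann.\ of Math.\ Studies 61, Princeton Univ.\ Press, 1968.
\bibitem[Mu]{Mu} D.~Mumford, The topology of normal singularities of an
algebraic surface and a criterion for simplicity, Publ.\ Math.\ IHES 9
(1961), 5--22.
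\bibitem[Pa]{Pa} S.~Payne, Boundary complexes and weight filtrations,
Michigan Math.\ J.\ 62 (2013), 293--322.
\bibitem[Sh]{Sh} I.~Shimada, Equisingular families of plane curves with many
connected components, Vietnam J.\ Math.\ 31 (2003), 193--205.
\bibitem[Shr]{Shr} T.~Shirane, A note on splitting numbers for Galois covers
and $\pi_1$-equivalent Zariski $k$-plets, Proc.\ Amer.\ Math.\ Soc.\ 145
(2017), 1009--1017.
\end{thebibliography}
\end{document}
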